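\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib,appendix,enumerate}
\newtheorem{definition}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Var}{\operatorname{Var}}
\title{Beliefs and Risk Attitudes from Asset Demand:\\ Uniqueness and Its Exceptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
When a riskless asset is traded and beliefs are known, asset demand identifies an investor's utility function \citep{DP}. This paper determines exactly when utility and beliefs are identified together, for smooth utility and bounded payoffs. Two investors with different risk attitudes can behave identically in only two ways. In the first, both have hyperbolic absolute risk aversion. In the second, their marginal utilities are powers of one quadratic polynomial, and every portfolio payoff has a symmetric beta distribution. Two investors with the same risk attitude and the same behavior hold the same beliefs unless utility is a polynomial. The result also shows when the smooth ambiguity model is identified from ordinary acts, and it gives an explicit solution to the equality problem for the means of \citet{MP}.
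\end{abstract}

\section{Introduction}

The standard model of portfolio choice is subjective expected utility. An investor has a utility function over wealth and a belief about asset payoffs, and an analyst observes what she buys at various prices. If the analyst knows the belief, the utility function can be recovered \citep{GLP,DP}.

But beliefs are no easier to observe than utility. An investor who holds little stock may dislike risk, or she may think that stock is very risky. For a small position, her risk premium is approximately half the product of her risk aversion and her subjective variance, so the two explanations cannot be separated to second order. Can they be separated at all? If not always, for which investors do they fail to be? This paper answers both questions when a riskless asset is traded, payoffs are bounded, and utility has four continuous derivatives. The number of states may be infinite, and utility need not be concave.

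We find that there are exactly three sources of non-uniqueness: (i) a polynomial utility function responds to only finitely many moments; (ii) under hyperbolic absolute risk aversion (HARA), a change in risk aversion can be offset by a change in belief; (iii) the same offset is possible if marginal utility is a power of a quadratic polynomial and payoffs have the matching beta distribution. As an instance of (iii), an investor with utility $\operatorname{arsinh}x$ who expects a fair coin toss behaves exactly like one with utility $x/\sqrt{1+x^2}$ who expects a uniform draw between the same two outcomes.

For the usual wealth domain $(0,\infty)$, this yields a simple criterion. {\it A risk-averse investor is identified by her asset demand if and only if she is neither a HARA investor nor a beta investor.} Thus the utility functions most used in finance are the ones for which identification fails under every belief.

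\citet{KP} give sufficient conditions for joint identification in a two-period model. They allow unknown endowments, but they also observe first-period consumption. We observe only the ranking of portfolios, and our conditions are necessary as well as sufficient.\footnote{The same problem arises in the smooth ambiguity model. \citet{KMM} use second-order acts, \citet{Seo} uses lotteries over acts, and \citet{DePo} obtain uniqueness from ordinary acts by requiring the priors to be statistically identifiable. Section 4.2 needs none of these.}

The closest work is in the theory of means. With one risky asset, our problem is the equality problem of \citet{MP}, who study it under the same smoothness. They obtain the polynomial and HARA solutions. In the remaining case their description is implicit: it consists of a differential equation and an infinite system of conditions on the moments. We start from their reduction, namely equations (\ref{ode}) and (\ref{bil}) below, and solve that system. The pair consisting of a coin toss and a uniform draw is due to \citet{Pal}. \citet{PZ} introduce the beta family through its moments and compare a wider class of means, under the hypothesis that both measures belong to this family. Accordingly, we claim no priority for the examples. Our contribution is the proof that there are no others.

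Section 2 describes the model. Section 3 presents the two families in which risk attitudes are not identified. Section 4 gives the classification and its consequences. The appendix contains the main part of the proof, which studies how certainty equivalents respond to the extreme payoffs.

\section{Portfolio Choice Model}
\subsection{Investors and certainty equivalents}

Wealth lies in an open interval $I\subset\R$. There is a bond that pays one unit, and there are $J\geq1$ risky assets with payoff vector $R\in\R^J$.

\begin{definition}
An investor is a pair $(u,\mu)$, where $u\in C^4(I)$ satisfies $u'>0$, and $\mu$ is a compactly supported probability measure on $\R^J$ that is not a point mass.
\end{definition}

A portfolio $(x,y)\in\R\times\R^J$ pays $x+y\cdot R$. It is {\it admissible} if this payoff lies in $I$ on the support of $\mu$. The admissible portfolios form a convex open set containing $I\times\{0\}$. The investor ranks them by the certainty equivalent
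$$c(x,y)=u^{-1}\big(E[u(x+y\cdot R)]\big),\qquad R\sim\mu.$$
For a second investor $(v,\nu)$, we write $\tilde R$ and $\tilde c$.

\subsection{Observable behavior and identification problem}

\begin{definition}
Two investors are equivalent if $c=\tilde c$ on a neighborhood of $I\times\{0\}$. Investor $(u,\mu)$ is identified if, for every equivalent $(v,\nu)$, we have $\nu=\mu$ and $v$ is an affine transformation of $u$.
\end{definition}

The indifference surface through $(x,0)$ is found by integrating marginal rates of substitution. Hence equivalence means that these rates agree near $I\times\{0\}$. For concave utility, they are the relative prices at which a portfolio is demanded, so equivalence is equality of inverse demand at small risky positions.\footnote{If $u$ and $v$ are real-analytic, agreement of these rates on any nonempty open set of commonly admissible portfolios implies equivalence, by analytic continuation.}

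\section{Non-Uniqueness of Utility and Belief}

If $u$ is a polynomial of degree $n$, only the moments of $\mu$ up to order $n$ affect behavior. In the two examples below, the utility function is not identified either.

\subsection{Example 1}

Call $u$ {\it HARA} if it is affine, or an affine transformation of $e^{\gamma x}$, or of $|x-x_0|^\gamma$ with $x_0\notin I$. As usual, the power $\gamma=0$ stands for the logarithm, and the corresponding power mean is the geometric mean.

Say that two investors form a {\it HARA pair} if one of the following holds for some $\gamma\neq\tilde\gamma$ and all small $\theta\in\R^J$. Either $u$ and $v$ are affine transformations of $e^{\gamma x}$ and $e^{\tilde\gamma x}$, and
\begin{equation}\label{cara}
\big(E[e^{\gamma\theta\cdot R}]\big)^{1/\gamma}=\big(E[e^{\tilde\gamma\theta\cdot\tilde R}]\big)^{1/\tilde\gamma},
\end{equation}
or they are affine transformations of $|x-x_0|^\gamma$ and $|x-x_0|^{\tilde\gamma}$, and
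\begin{equation}\label{crra}
\big(E[(1+\theta\cdot R)^{\gamma}]\big)^{1/\gamma}=\big(E[(1+\theta\cdot\tilde R)^{\tilde\gamma}]\big)^{1/\tilde\gamma}.
\end{equation}
For these utility functions, the displayed identities just restate equivalence.

Known identities for random averages, surveyed by \citet{Pit}, supply a partner for any belief. Let $R_1,R_2,\dots$ be independent draws from $\mu$. For (\ref{cara}), take $\tilde R=(R_1+R_2)/2$ and $\tilde\gamma=2\gamma$. For (\ref{crra}) with $\gamma<1$, there are three cases.

If $\gamma<0$, let $\beta$ be an independent $\mathrm{Beta}(-\gamma,-\gamma)$ variable. Then $E[(\beta z_1+(1-\beta)z_2)^{2\gamma}]=(z_1z_2)^\gamma$ for $z_1,z_2>0$. Take $\tilde R=\beta R_1+(1-\beta)R_2$ and $\tilde\gamma=2\gamma$.

If $\gamma=0$, let $\tilde R$ be the mean of a Dirichlet process with parameter $\mu$. Then (\ref{crra}) with $\tilde\gamma=-1$ is the identity of \citet{CR}.

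If $0<\gamma<1$, let $\xi_i$ be the jumps of an independent $\gamma$-stable subordinator on $[0,1]$, and let $\Xi=\sum\xi_i$. Then $\sum\xi_i(1+\theta\cdot R_i)$ is distributed as $\Xi$ times the left-hand side of (\ref{crra}). Fix $\tilde\gamma\in(0,\gamma)$, and take $\tilde R=\sum\xi_iR_i/\Xi$ under the probability with density proportional to $\Xi^{\tilde\gamma}$.

In each case $\tilde R$ lies in the convex hull of the support of $\mu$. It is not constant, because $c$ is not linear.

\begin{prop}
An investor whose utility is exponential, or a power with $\gamma<1$, belongs to a HARA pair whatever her belief is.
\end{prop}

\subsection{Example 2}

Write $(r)_j=r(r+1)\cdots(r+j-1)$. For $r>\frac12$, let $Z_r$ have density proportional to $(1-z^2)^{r-3/2}$ on $(-1,1)$. Let $Z_{1/2}=\pm1$ with equal probability. Then $E[Z_r^{2j}]=(\frac12)_j/(r)_j$.

For a nonzero positive semidefinite matrix $\Sigma$, let $\mathcal B_r(\bar R,\Sigma)$ be the belief under which $y\cdot R$ is distributed as $y\cdot\bar R+(y^\top\Sigma y)^{1/2}Z_r$ for every $y$.\footnote{It exists if and only if $2r\geq d=\operatorname{rank}\Sigma$. It is an affine image of the density proportional to $(1-|z|^2)^{r-1-d/2}$ on the unit ball of $\R^d$, or of the uniform distribution on the sphere if $2r=d$. Conversely, the standardized vector lies in the unit ball and has mean squared length $d/(2r)$.} Let $Q$ be a polynomial of degree at most two that is positive on $I$. Call $(u,\mu)$ a {\it beta investor} if $u'$ is proportional to $Q^{-r}$ and $\mu=\mathcal B_r(\bar R,\Sigma)$. Two beta investors with the same $(Q,\bar R,\Sigma)$ and different $r$ form a {\it beta pair}.

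We show that the certainty equivalent of $x+\varepsilon Z_r$ does not depend on $r$. Let $X$ solve $X'=\sqrt{Q(X)}$ and have range $I$. Define $\theta$ and $\eta$ by $x\pm\varepsilon=X(\theta\pm\eta)$, and put $w_\pm=X'(\theta\pm\eta)$. Since $\theta=\frac12[X^{-1}(x+\varepsilon)+X^{-1}(x-\varepsilon)]$,
$$\theta_{xx}=\theta_{\varepsilon\varepsilon},\qquad\theta_x^2-\theta_\varepsilon^2=\frac1{w_+w_-},\qquad\theta_\varepsilon=-\frac{w_+-w_-}{2w_+w_-}.$$
Moreover, $X'''=\frac12Q''X'$ and $Q''$ is constant. So $w_+-w_-$ and $2\varepsilon$ are, as functions of $\eta$, odd solutions of the same second-order linear equation. Hence $(w_+-w_-)/(2\varepsilon)=X''(\theta)/X'(\theta)$.

Let $U(x,\varepsilon)=u(X(\theta))$. The derivative of $u\circ X$ is proportional to $(X')^{1-2r}$, so these identities give
$$U_{xx}-U_{\varepsilon\varepsilon}=(2r-1)U_\varepsilon/\varepsilon.$$
The function $U$ is analytic and even in $\varepsilon$. Writing $U=\sum U_j(x)\varepsilon^{2j}$, we get $U_0=u$ and $U_j''=4(j+1)(j+r)U_{j+1}$. Thus $U_j=E[Z_r^{2j}]u^{(2j)}/(2j)!$, and $U=E[u(x+\varepsilon Z_r)]$ by analyticity. The certainty equivalent is therefore $X(\theta)$ for every $r$.

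\begin{prop}
The two investors in a beta pair are equivalent.
\end{prop}

\section{Establishing Uniqueness}
\subsection{Classification of equivalent investors}

\begin{thm}\label{main}
Investors $(u,\mu)$ and $(v,\nu)$ are equivalent if and only if one of the following holds.
\begin{enumerate}[(i)]
\item $v$ is an affine transformation of $u$. In addition, either $\mu=\nu$, or $u$ is a polynomial of degree $n$ and $\mu,\nu$ have the same moments up to order $n$.
\item They form a HARA pair.
\item They form a beta pair.
\end{enumerate}
In each case, $c=\tilde c$ at every portfolio that is admissible for both.
\end{thm}

The last statement means that data on larger positions cannot remove any of the exceptions. The theorem rests on the following result, proved in Appendix C.

\begin{prop}\label{key}
Let $r\neq\tilde r$ be positive, and let $T,\tilde T$ be bounded, nonconstant random variables with mean zero. Let $s:I\to\R$ solve
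\begin{equation}\label{ode}
s'''=2a\,s's''-2b\,(s')^3
\end{equation}
for some real $a,b$, and suppose that $s''$ is not a constant multiple of $(s')^2$. Suppose that, for each $x\in I$ and all small $\varepsilon$, the certainty equivalent of $x+\varepsilon T$ under $u'=e^{rs}$ equals that of $x+\varepsilon\tilde T$ under $v'=e^{\tilde rs}$. Then $a>0$ and $2a^2=9b$.

Rescale $s$, keeping $rs$ and $\tilde rs$ fixed, so that $a=\frac32$. Then $e^{-s}$ is a quadratic polynomial, $r,\tilde r\geq\frac12$, and $T,\tilde T$ are distributed as $kZ_r,kZ_{\tilde r}$ for a common $k>0$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Sufficiency was shown in Section 3. The last statement is immediate in case (i), and follows from analyticity in the other two cases.

Suppose that the investors are equivalent. Expanding $c=\tilde c$ to second order in $y$ shows that $\mu$ and $\nu$ have the same mean $\bar R$, and that
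$$\Var(y\cdot R)\,u''/u'=\Var(y\cdot\tilde R)\,v''/v'\quad\text{for all }y.$$
If one utility function is affine, so is the other, and (i) holds. Otherwise $v''/v'=\lambda u''/u'$ for some $\lambda>0$, and $\Var(y\cdot R)=\lambda\Var(y\cdot\tilde R)$ for all $y$.

Suppose that $\lambda=1$. We may take $v=u$. If $\mu\neq\nu$, their moments differ at some lowest order $k$, because the supports are compact. Integrate $E[u(x+y\cdot R)]=E[u(x+y\cdot\tilde R)]$ against a test function of $x$, and differentiate $k$ times at $y=0$. This gives $u^{(k)}=0$ in the sense of distributions, so (i) holds.

Suppose that $\lambda\neq1$. After rescaling $v$, write $u'=e^{rs}$ and $v'=e^{\tilde rs}$ with $r>0$ and $\tilde r=\lambda r$. Put $A=s'$. Take $y$ such that $T=y\cdot(R-\bar R)$ is nonconstant, and define $\tilde T$ likewise. Let $m_k=E[T^k]$, and scale $y$ so that $rm_2=\tilde r\tilde m_2=1$. The coefficient of $\varepsilon^4$ in the certainty equivalent of $x+\varepsilon T$ is
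$$\tfrac1{24}m_4(rA''+3r^2AA'+r^3A^3)-\tfrac18rA^3.$$
Equating the coefficients of the two investors gives, for some constant $C$,
$$(rm_4-\tilde r\tilde m_4)A''+3(r^2m_4-\tilde r^2\tilde m_4)AA'+CA^3=0.$$
If the first coefficient is nonzero, $s$ solves an equation of the form (\ref{ode}). If it is zero, the second is not, and so $A(A'-pA^2)=0$ for some $p$. Then $1/A$ is affine on each component of $\{A\neq0\}$. Such a component has no endpoint in $I$, so $A'=pA^2$ throughout.

Whenever $A'=pA^2$, either $A$ is constant or $A=-1/(p(x-x_0))$. Then (ii) holds. In the remaining case, Proposition \ref{key} applies to every $y$ for which $T$ is nonconstant. The numbers $a,b$ do not depend on $y$, because $AA'$ and $A^3$ are linearly independent. Hence (iii) holds with $Q=e^{-s}$ and $\Sigma=2r\operatorname{Cov}(R)$.
\end{proof}

\subsection{Risk aversion, smooth ambiguity, and means}

On $(0,\infty)$, a concave HARA function is either affine or covered by Proposition 1. A beta investor always has a partner with a larger $r$. An increasing concave polynomial on $(0,\infty)$ is affine. So we obtain the following.

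\begin{cor}
Let $I=(0,\infty)$ and let $u$ be concave. Then $(u,\mu)$ is identified if and only if $u$ is not HARA and $(u,\mu)$ is not a beta investor.
\end{cor}

In particular, such an investor with non-HARA utility is identified if some portfolio has an asymmetric payoff distribution. She is also identified if the support of $\mu$ is finite and has at least three points.

Next, consider the smooth ambiguity model with states $0,\dots,J$. Preferences over constant lotteries identify risk utility, so an act can be viewed as a vector $z\in I^{J+1}$ of utility levels. Its value is $\int\phi(p\cdot z)\,d\mu(p)$, where $\phi$ is the ambiguity index and $\mu$ is a belief over priors $p$. This is our model with $x=z_0$, $y_j=z_j-z_0$, and $R=(p_1,\dots,p_J)$.

\begin{cor}
Consider smooth ambiguity representations with $\phi\in C^4(I)$, $\phi'>0$, and $\mu$ not a point mass. Two of them give the same preference over acts if and only if they satisfy (i), (ii), or (iii) of Theorem \ref{main}.
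\end{cor}

Finally, the means of \citet{MP} are $\phi^{-1}\big(\int\phi(tz_1+(1-t)z_0)\,d\mu(t)\big)$, with $\mu$ a probability measure on $[0,1]$. So the case $J=1$ of Corollary 2 solves their equality problem for such generators and measures.

\section{Conclusions}

Portfolio choice separates beliefs from risk attitudes for all investors outside three explicit classes. Polynomial utility hides the higher moments of the belief. In the HARA and beta classes, a change in risk aversion can be offset exactly by a change in perceived risk.

We have assumed smooth utility, bounded payoffs, and no background risk. We do not know whether smoothness can be dropped. Boundedness cannot: if $u'(x)=e^{-rx^2/2}$ on $\R$ and $R$ is normal with mean zero and variance $1/r$, then $c(x,y)=x/\sqrt{1+y^2}$ for every $r>0$. A classification for unbounded payoffs remains to be found.

\appendix
\appendixpage

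\section{Changing the Utility Functions}

The hypotheses of Proposition \ref{key} hold throughout the appendix, and $T,\tilde T$ are taken to be independent. Let $p_1,p_2$ be the roots of $p^2-ap+b$.

Give $A=s'$ weight one and $B=s''$ weight two. By (\ref{ode}),
$$D_k(r)=e^{-rs}(e^{rs})^{(k-1)}$$
is a polynomial in $(A,B)$ of weight $k-1$. A polynomial of fixed weight that vanishes along the given $s$ is zero, because $B/A^2$ is not constant. This lets us replace $s$ by any other solution of (\ref{ode}).

\begin{lem}\label{transfer}
Let $s$ be any real- or complex-valued solution of (\ref{ode}) on an open interval, and put $f=e^{rs}$ and $g=e^{\tilde rs}$. Whenever the supports of $x+\varepsilon T$ and $x+\varepsilon\tilde T$ lie in that interval,
\begin{equation}\label{bil}
E\big[(T-\tilde T)f(x+\varepsilon T)g(x+\varepsilon\tilde T)\big]=0.
\end{equation}
If $s$ is real, the two certainty equivalents have a common value $c$, and
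\begin{equation}\label{ratio}
g(c)/f(c)=E[g(x+\varepsilon\tilde T)]\big/E[f(x+\varepsilon T)].
\end{equation}
\end{lem}

\begin{proof}
With $m_k=E[T^k]$, the difference $\delta=c-x$ is determined by
\begin{equation}\label{series}
\sum_{k\geq1}D_k(r)\delta^k/k!=\sum_{k\geq2}m_kD_k(r)\varepsilon^k/k!.
\end{equation}
So its $k$th Taylor coefficient in $\varepsilon$ is a polynomial of weight $k-1$. These polynomials agree for the two investors along the given $s$, hence identically. Solutions of (\ref{ode}) are analytic and the set of permitted $(x,\varepsilon)$ is convex. Thus $c=\tilde c$ for every real solution.

Differentiation gives $f(c)c_x=E[f(x+\varepsilon T)]$ and $f(c)c_\varepsilon=E[Tf(x+\varepsilon T)]$, and likewise for $g$. This proves (\ref{ratio}), and (\ref{bil}) for real $s$. The Taylor coefficients of (\ref{bil}), divided by $f(x)g(x)$, are again polynomials of fixed weight. They vanish identically, so (\ref{bil}) holds for complex $s$ too.
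\end{proof}

To produce solutions, note that a nonconstant analytic $s$ solves (\ref{ode}) if
\begin{equation}\label{first}
(s')^2=W(s),\qquad\text{where }W''-2aW'+4bW=0.
\end{equation}

Lemma \ref{transfer} remains true if the same nonconstant affine map is applied to $T$ and $\tilde T$. {\it Except in Case 1 of Appendix C, we use this to assume that the smallest interval containing both supports is $[0,1]$.} We then write $S=1-T$ and $\tilde S=1-\tilde T$, and $m_i,\tilde m_i$ denote the moments of the normalized $T,\tilde T$.

\section{Behavior at the Extreme Payoffs}

In this section, suppose that the roots are nonreal or that $p_1>0>p_2$. Put
$$\rho=r/p_1,\qquad\tilde\rho=\tilde r/p_1,\qquad\kappa=2-2p_2/p_1.$$
Then $\re\kappa>0$, and neither $\rho$ nor $\tilde\rho$ is a nonpositive integer. If $t=e^{-p_1s}$ is nonconstant and satisfies
\begin{equation}\label{t}
(t')^2=1-zt^\kappa,
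\end{equation}
then $s$ satisfies (\ref{first}), with $f=t^{-\rho}$ and $g=t^{-\tilde\rho}$. Inverting the series
$$x=t\sum_{n\geq0}\frac{(1/2)_n}{n!\,(1+n\kappa)}(zt^\kappa)^n$$
gives a solution $t(x)=xe^{\ell(zx^\kappa)}$ on $(0,2)$ for all small $z$. Here $\ell$ is holomorphic near zero, $\ell(0)=0$, and $\ell'(0)\neq0$. Write $h(\omega)=e^{-\rho\ell(\omega)}=\sum h_n\omega^n$, so that $f(x)=\sum h_nz^nx^{n\kappa-\rho}$. Define
$$F_i^j=h_j\frac{(\rho-j\kappa)_i}{i!}m_i,\qquad G_i^j=h_j\frac{(\rho-j\kappa)_i}{i!}(m_i-m_{i+1}),\qquad M_n=E[S^{1-\rho+n\kappa}].$$
Write $F_i=F_i^0$, and define $\tilde h,\tilde F,\tilde G,\tilde M$ in the same way. Set $x=1$ and $\varepsilon=-\zeta$ in (\ref{bil}). The coefficient of $z^n\zeta^N$ is
\begin{equation}\label{conv}
\sum_{j=0}^n\ \sum_{i+l=N}\big(F_i^j\tilde G_l^{n-j}-G_i^j\tilde F_l^{n-j}\big)=0.
\end{equation}

\begin{lem}\label{tail}
Suppose that each of the sequences $h_nM_n$ and $\tilde h_n\tilde M_n$ has infinitely many nonzero terms. Then $\tilde F_N/F_N$ converges to a finite nonzero limit.
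\end{lem}

\begin{proof}
Recall that $(\gamma)_i/i!=O((1+i)^{\re\gamma-1})$, and that it is asymptotic to $i^{\gamma-1}/\Gamma(\gamma)$ unless $\gamma$ is a nonpositive integer. Let $Y_N=|F_N|+|\tilde F_N|$ and $C_0=|\tilde\rho|+|\rho-\tilde\rho|$. Fix $n$ with $(n-1)\re\kappa>C_0+1$. Constants below may depend on $n$.

Consider the terms of (\ref{conv}) with $l\leq N/2$. Lyapunov's inequality and the bound $N^{l/N}\leq1+l$ give
$$m_i\tilde m_l\leq m_N^{i/N}\tilde m_N^{l/N}\leq CY_NN^{1-\re\rho}(1+l)^{|\rho-\tilde\rho|}.$$
So the term indexed by $(j,l)$ is bounded in modulus by
$$CY_NN^{-j\re\kappa}(1+l)^{C_0-(n-j)\re\kappa}.$$
For $j\geq1$, this is at most $CY_NN^{-\re\kappa}(1+l)^{C_0-(n-1)\re\kappa}$. These terms sum to $o(Y_N)$.

For fixed $l$, we have $F_{N-l}=F_N+o(Y_N)$ and $G^0_{N-l}=o(Y_N)$. Indeed, if the support of $T$ contains $1$, then $m_{N+1}/m_N\to1$. If it does not, then $m_N$ decays exponentially while $Y_N^{1/N}\to1$. Also $\sum_l\tilde G_l^n=\tilde h_n\tilde M_n$ by the binomial series. By dominated convergence, the terms with $j=0$ sum to $F_N\tilde h_n\tilde M_n+o(Y_N)$.

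The terms with $l>N/2$ are symmetric. Hence, for every large $n$,
$$F_N\tilde h_n\tilde M_n-\tilde F_Nh_nM_n=o(Y_N).$$
Choosing $n$ with $h_nM_n\neq0$ shows that $\tilde F_N/F_N$ has a finite limit. Choosing $n$ with $\tilde h_n\tilde M_n\neq0$ shows the same for its reciprocal.
\end{proof}

The next lemma will handle small $n$. Its proof uses truncated exponential weights, a device from the study of convolution tails \citep{FK}.

\begin{lem}\label{weights}
Let $F_i>0$ and $F_i^{1/i}\to1$. Consider finitely many pairs of sequences $(\alpha^k,\beta^k)$ with $\alpha_i^k/F_i\to\gamma_k$, $\beta_i^k/F_i\to0$, and $\sum_i|\beta_i^k|<\infty$. If the convolutions satisfy $\sum_k\alpha^k*\beta^k=0$, then $\sum_k\gamma_k\sum_i\beta_i^k=0$.
\end{lem}

\begin{proof}
If $\sum F_i=\infty$, take generating functions, divide by $\sum F_i\zeta^i$, and let $\zeta\uparrow1$.

Otherwise, for $\theta>1$ let $w_i=\theta^{\min(i,N)}$, with the real number $N$ chosen so that $\sum F_i(w_i-1)=1$. This is possible because $\sum F_i\theta^i=\infty$. As $\theta\downarrow1$, each $w_i$ tends to one. Hence
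$$\sum_i\alpha_i^kw_i\to\sum_i\alpha_i^k+\gamma_k,\qquad\sum_l|\beta_l^k|(w_l-1)\to0,$$
and $\sum_i|\alpha_i^k|w_i$ stays bounded. Since $w_i\leq w_{i+l}\leq w_iw_l$,
$$\sum_iw_i(\alpha^k*\beta^k)_i\to\Big(\sum_i\alpha_i^k+\gamma_k\Big)\sum_l\beta_l^k.$$
Sum over $k$ and subtract the unweighted identity $\sum_k(\sum_i\alpha_i^k)(\sum_l\beta_l^k)=0$.
\end{proof}

\section{Proof of Proposition \ref{key}}

There are four cases for the roots. The first gives the conclusion, and the others are impossible.

\medskip
\noindent{\bf Case 1:} $p_1,p_2\geq0$, not both zero. That is, $a>0$ and $0\leq4b\leq a^2$.

Keep $T,\tilde T$ centered, and scale them so that $rm_2=\tilde r\tilde m_2=1$. The third-order terms of (\ref{series}) give $m_3(rB+r^2A^2)=\tilde m_3(\tilde rB+\tilde r^2A^2)$. Hence $m_3=\tilde m_3=0$. Repeated differentiation gives $D_4=rAE_4$ and $D_6=rAE_6$, where
\begin{align*}
E_4&=(3r+2a)B+(r^2-2b)A^2,\qquad E_6=P_0B^2+P_1A^2B+P_2A^4,\\
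P_0(r)&=15r^2+30ar+16a^2-12b,\\
P_1(r)&=10r^3+20ar^2+(20a^2-50b)r+8a^3-36ab,\\
P_2(r)&=r^4-20br^2-20abr-8a^2b+12b^2.
\end{align*}
With $Y=\varepsilon^2/2$, the even part of $\delta$ is $A(Y+\Delta_2Y^2+\Delta_3Y^3+\cdots)$, where
$$\Delta_2=\frac{rm_4}6E_4-\frac r2A^2,\qquad\Delta_3=\frac{rm_6}{90}E_6-rA^2\Delta_2-\frac r6A^2(B+rA^2).$$
Put $\sigma=r+\tilde r$, $\pi=r\tilde r$, and $K=3\pi+2a\sigma+6b>0$. Equality of $\Delta_2$ for the two investors is a pair of linear equations in $m_4,\tilde m_4$. Solving it gives $\Delta_2=k_1B+k_2A^2$, with
$$k_1=\frac{9\pi+6a\sigma+4a^2}{2K},\qquad k_2=-\frac{a\pi+3b\sigma+2ab}K.$$
Equality of $\Delta_3$ then reads
$$rm_6E_6(r)-\tilde r\tilde m_6E_6(\tilde r)=15(r-\tilde r)A^2\big[(6k_1+1)B+(6k_2+\sigma)A^2\big].$$
The coefficient of $B^2$ shows that $(P_0(\tilde r),P_0(r))$ is a multiple of $(rm_6,\tilde r\tilde m_6)$. The other two coefficients therefore imply $W_1(6k_2+\sigma)=W_2(6k_1+1)$, where $W_i=[P_i(r)P_0(\tilde r)-P_i(\tilde r)P_0(r)]/(r-\tilde r)$. Explicitly,
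\begin{align*}
W_1={}&150\pi^2+300a\pi\sigma+(160a^2-120b)\sigma^2+(140a^2+870b)\pi\\
&+(200a^3+300ab)\sigma+80a^4+40a^2b+600b^2,\\
W_2={}&15\pi^2\sigma+30a\pi(\sigma^2-\pi)+(16a^2-12b)(\sigma^3-2\sigma\pi)-300ab\pi\\
&+(60b^2-200a^2b)\sigma-80a^3b-120ab^2.
\end{align*}
Multiplying out,
$$0=K\big[W_1(6k_2+\sigma)-W_2(6k_1+1)\big]=4(2a^2-9b)\Lambda,$$
where
\begin{align*}
\Lambda={}&5a\pi(5\sigma^2-12\pi)+2(a^2-4b)\sigma(13\sigma^2-36\pi)+20a^3(\sigma^2-3\pi)\\
&+b\sigma(62\sigma^2+6\pi)+60ab(\sigma^2+4\pi)+80a^2b\sigma+30b^2(7\sigma+6a).
\end{align*}
Since $\sigma^2\geq4\pi$, every term is nonnegative and the first is positive. Thus $2a^2=9b$.

Rescale $s$ so that $a=\frac32$ and $b=\frac12$, and renormalize $T,\tilde T$ accordingly. Then (\ref{ode}) says that $(e^{-s})'''=0$, and the roots are $1$ and $\frac12$. Also $k_1=\frac32$, which gives $m_4/m_2^2=3r/(r+1)$. This ratio is at least one, so $r\geq\frac12$. Likewise $\tilde r\geq\frac12$.

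By Example 2, the pair $(\sqrt2Z_r,\sqrt2Z_{\tilde r})$ satisfies the same hypotheses as $(T,\tilde T)$, with the same variances. Suppose that the moments of the two pairs first differ at order $n\geq3$, by $(d,\tilde d)$. Then (\ref{series}) gives $dD_n(r)=\tilde dD_n(\tilde r)$ as polynomials. At $(A,B)=(1,p)$ with $p$ a root, $D_n(r)=\prod_{j=0}^{n-2}(r+jp)$. The ratio $\prod_{j=0}^{n-2}(\tilde r+jp)/(r+jp)$ is strictly monotone in $p>0$, so it differs at the two roots. Hence $d=\tilde d=0$. All moments agree, and the conclusion follows.

\medskip
\noindent{\bf Case 2:} $p_2\leq p_1\leq0$.

Assume without loss of generality that $\tilde r>r$. In (\ref{first}), take
$$W(s)=2s\int_0^1e^{2s(\theta p_1+(1-\theta)p_2)}d\theta,$$
and let $s$ solve $s''=W'(s)/2$ with $s(0)=s'(0)=0$. Then $s$ is even and $|x|=\int_0^{s(x)}W^{-1/2}$. Since $0<W(s)\leq2s$ for $s>0$, the solution exists on $\R$ and increases to infinity with $|x|$. If $p_1<0$, then $s(x)\sim\log|x|/|p_1|$. If $p_1=0$, then $s(x)$ is asymptotic to a multiple of $|x|$ or of $x^2$.

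For each $\varepsilon>0$, choose $x\in[-\varepsilon,0]$ such that $c=0$. By (\ref{ratio}),
$$E\big[e^{rs(x+\varepsilon T)}\big]=E\big[e^{\tilde rs(x+\varepsilon\tilde T)}\big].$$
Let $L=\max(|x|,x+\varepsilon)\in[\varepsilon/2,\varepsilon]$. Because $\tilde T$ is nonconstant, there are $\theta,\eta>0$, independent of $x$ and $\varepsilon$, with $P(|x+\varepsilon\tilde T|\geq\theta L)\geq\eta$. Hence
\begin{equation}\label{growth}
rs(L)\geq\log\eta+\tilde rs(\theta L).
\end{equation}
If $p_1<0$, this fails for large $\varepsilon$.

If $p_1=0$, then $b=0$, and the identity function also solves (\ref{ode}). Lemma \ref{transfer} gives $E[e^{r\varepsilon T}]^{1/r}=E[e^{\tilde r\varepsilon\tilde T}]^{1/\tilde r}$ for all $\varepsilon$. Letting $\varepsilon\to\pm\infty$ shows that both supports contain $0$ and $1$. So $\theta$ can be taken arbitrarily close to one, and (\ref{growth}) fails again.

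\medskip
\noindent{\bf Case 3:} The roots are nonreal.

The ratio $\tilde F_N/F_N$ is asymptotic to a nonzero constant times $N^{\tilde\rho-\rho}\tilde m_N/m_N$. As $\tilde\rho-\rho$ is nonreal, its argument does not converge. So it suffices to verify the hypothesis of Lemma \ref{tail}. We do this for $h_nM_n$; the other sequence is treated identically.

Suppose that $h_nM_n=0$ for all large $n$. The function $w\mapsto E[S^w]$ is bounded, holomorphic, and not identically zero on $\re w>0$. By the Blaschke condition, $\sum1/n$ converges over the large $n$ with $M_n=0$. Hence it converges over the $n\geq1$ with $h_n\neq0$. Two classical theorems apply to a nonconstant power series with this property. If it is entire, it has a zero \citep{Fej}. If its radius of convergence is finite, it cannot be continued across any point of its circle of convergence (Fabry's gap theorem; see \citealp{Rem}).

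Let $\mathbb D$ be the disc of convergence of $h$. For $z\in\mathbb D$, the function $f(x)=x^{-\rho}h(zx^\kappa)$ is analytic near $x=1$. By continuation in $z$, the function $A=f'/(rf)$ satisfies $A''=2aAA'-2bA^3$. If $f$ had a zero of order $k$ at $x=1$, the leading poles in this equation would show that $-r/k$ is a root of $p^2-ap+b$. That is impossible. So $h$ has no zero in $\mathbb D$, and $\mathbb D$ is bounded.

It follows that $\ell$ is holomorphic on $\mathbb D$. With $\vartheta=\kappa\omega\,d/d\omega$, equation (\ref{t}) and its derivative become
$$(1+\vartheta\ell)^2=e^{-2\ell}-\omega e^{(\kappa-2)\ell},\qquad\vartheta^2\ell+\vartheta\ell+(\vartheta\ell)^2=-\tfrac\kappa2\,\omega e^{(\kappa-2)\ell}.$$
The function $\ell$ cannot tend to infinity at the whole boundary. Otherwise it would have finitely many zeros, and a polynomial with those zeros, divided by $\ell$, would violate the maximum principle. So $\ell$ is bounded along some sequence converging to a boundary point. By the first equation, so is $\vartheta\ell$. The local existence theorem for the second equation continues $\ell$ to discs of a fixed radius around the points of this sequence. This continues $h$ across the boundary, a contradiction.

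\medskip
\noindent{\bf Case 4:} $p_1>0>p_2$. Now $\rho,\tilde\rho>0$ and $\kappa>2$.

Let $t_\pm$ be the solutions of (\ref{t}) for $z=\pm1$ that start from $t(0)=0$, continued analytically. The function $t_+$ rises to one and returns symmetrically to zero at some $L_+<\infty$. The function $t_-$ increases to infinity at some $L_-<\infty$. Since $t_+^{-\rho}$ and $t_+^{-\tilde\rho}$ are unbounded near $L_+$, neither $h$ nor $\tilde h$ is a polynomial. Also $M_n,\tilde M_n>0$. By Lemma \ref{tail}, $\tilde F_N/F_N\to C$ for some $C>0$. In particular, both supports contain $1$.

{\it Step 1: $\tilde h_n\tilde M_n=Ch_nM_n$ for all $n\geq0$.} Take $z=0$, so that $t(x)=x$. Let $c_0$ be the common certainty equivalent of $1-\zeta T$ and $1-\zeta\tilde T$. By (\ref{ratio}),
$$c_0^{\rho-\tilde\rho}=\sum\tilde F_i\zeta^i\Big/\sum F_i\zeta^i,$$
so $c_0$ stays bounded away from zero as $\zeta\uparrow1$. By monotone convergence, $E[S^{1-\rho}]<\infty$ if $\rho>1$, and $E|\log S|<\infty$ if $\rho=1$. Thus $\sum_iG_i^0=M_0<\infty$ for every value of $\rho$. As $G_i^j=O(G_i^0)$, each sequence $G^j$ is absolutely summable, with sum $h_jM_j$. The same holds for $\tilde G^j$.

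All the $G_i^j$ and $\tilde G_i^j$ are $o(F_i)$, and so are $F_i^j$ and $\tilde F_i^j$ for $j\geq1$. The claim follows by applying Lemma \ref{weights} to (\ref{conv}).

{\it Step 2: an explicit formula.} Take $t=t_\pm$. Step 1 gives
$$E[\tilde Sg(L\tilde S)]=CL^{\rho-\tilde\rho}E[Sf(LS)]$$
for small $L>0$, and then for all $L<L_\pm$ by analyticity. Let $U,V$ be primitives of $f,g$. Let $c(L)$ be the limit, as $\tau\downarrow0$, of the common certainty equivalent of $\tau+LS$ and $\tau+L\tilde S$. By the integrability shown in Step 1, $c(L)>0$, $U(c(L))=E[U(LS)]$, and $V(c(L))=E[V(L\tilde S)]$. Differentiating in $L$ and dividing gives $t(c(L))=qL$, where $q=C^{1/(\rho-\tilde\rho)}$. Hence $t'(c)c'=q$. Since $c'>0$, we have $t'(c)>0$ and
\begin{equation}\label{explicit}
E[Sf(LS)]=f(c)c'=q(qL)^{-\rho}\big(1\mp(qL)^\kappa\big)^{-1/2}.
\end{equation}

{\it Step 3: $E[T^{-\rho}]=\infty$.} Take $t=t_+$ and normalize $U(L_+/2)=0$, so that $U(L_+-x)=-U(x)$. Because $t'(c)>0$, we have $c(L)<L_+/2$. That is, $E[U(LS)]<0$. By monotone convergence, $E[U(L_+S)]$ is finite and nonpositive.

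The argument so far applies equally with $(S,\tilde S)$ and $(T,\tilde T)$ interchanged. So $E[U(L_+T)]$ is finite and nonpositive too. These two expectations sum to zero, and hence both vanish. Therefore $c(L)\to L_+/2$ as $L\uparrow L_+$, and $qL_+=1$. Thus (\ref{explicit}) tends to infinity. For $L\geq L_+/2$, the integrand $Sf(LS)$ is at most a constant times $S^{1-\rho}+T^{-\rho}$. The claim follows.

{\it Step 4: a contradiction.} Take $t=t_-$. We claim that $f$ continues analytically to a bounded interval $(0,L^*)$ such that, for some $j\geq0$ and $\eta>0$,
\begin{equation}\label{blow}
|f^{(j)}(x)|\geq\eta(L^*-x)^{-\rho}\quad\text{near }L^*.
\end{equation}
Put $k=\kappa/2-1$ and $w=t^{-k}$. Then $(w')^2=k^2(1+w^{\kappa/k})$, $w(L_-)=0$, and $f=w^{\rho/k}$. As in Appendix B, near $L_-$ we have
$$f(x)=\sum_{n\geq0}d_n(L_--x)^{(\rho+n\kappa)/k},\qquad d_0d_1\neq0.$$
If $\rho/k$ or $\kappa/k$ is not an integer, then one of the first two exponents is not an integer. So (\ref{blow}) holds with $L^*=L_-$ and $j$ large.

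If both are integers, continue $w$ as a solution of the polynomial equation $w''=\frac12k\kappa w^{\kappa/k-1}$. If $\kappa/k$ is even, $w$ is odd about $L_-$. If $\kappa/k$ is odd, $w$ falls to $-1$ at a finite point and is even about that point. Either way, $f$ is analytic on some $(0,L^*)$ and $|f(x)|=|f(L^*-x)|$. Since $f(x)\sim x^{-\rho}$ near zero, (\ref{blow}) holds with $j=0$.

By analyticity, (\ref{explicit}) holds on $(0,L^*)$. Its right-hand side is now $q(qL)^{-\rho}(1+(qL)^\kappa)^{-1/2}$, which is smooth on $(0,\infty)$. So $E[S^{j+1}f^{(j)}(LS)]$ stays bounded as $L\uparrow L^*$. On the other hand, the integrand has constant sign where $LS$ is near $L^*$, and it is $O(S^{1-\rho})$ elsewhere. By (\ref{blow}), Step 3, and Fatou's lemma, the expectation is unbounded. This contradiction completes the proof.\qed

\end{document}
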